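\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\hH}{\widehat H}

\title{The Benjamini--Hochberg Procedure Can Fail by an Unbounded Factor
for Positively Correlated One-Sided $t$-Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For positively correlated Gaussian data with known variances, the
Benjamini--Hochberg procedure controls the false discovery rate (FDR) of
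one-sided tests. We show that this guarantee is lost when each test estimates
its own variance, as the ordinary $t$-test does. No constant factor restores
it: at level $\alpha$, the FDR can be at least a constant times
$\alpha\sqrt{\log(1/\alpha)}$, with a sample size of order $\log(1/\alpha)$.
Control also fails under the global null, at every sample size and every
level, and three tests suffice at small levels. Thus the Simes inequality is
false for positively correlated $t$-tests. In the other direction, we bound the
FDR independently of the number of tests and of their correlations. All three
theorems also hold for two-sided tests.
\end{abstract}

\section{The question and the counterexamples}

The Benjamini--Hochberg (BH) procedure \citep{BH} is routinely applied to
correlated tests. The usual justification is the theorem of \citet{BY}, which
gives control of the false discovery rate under positive regression dependence.
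Its main example is a family of one-sided Gaussian tests with nonnegative
correlations. \citet{Dobriban} and \citet{Lei} recently showed that BH can fail
for Gaussian tests outside that example. Their constructions use two-sided
tests or negative correlations, and they include false null hypotheses.

These results assume known variances. In applications, each gene or voxel
typically receives a $t$-test with its own variance estimate. Positive
correlation of the measurements is nevertheless a standard reason for using BH
\citep{GLN,RYB}, and for using methods based on the Simes inequality
\citep{Simes,ARI}. We show that it is not a sufficient reason, even for exactly
Gaussian data.

Observe $n=\nu+1\ge2$ independent vectors with law
$\mathcal N_m(\mu/\sqrt n,\Sigma)$. After an orthogonal transformation of the
sample, the one-sample $t$-statistics are
\begin{equation}\label{eq:model}
 T_i=\sqrt\nu\,\frac{Z_i+\mu_i}{|W_i|},\qquad 1\le i\le m,
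\end{equation}
where $(Z_i,W_i)\in\R\times\R^\nu$ are the columns of a matrix with independent
$\mathcal N_m(0,\Sigma)$ rows. The same form describes pooled two-sample tests,
and tests of one coefficient in a regression design shared by $m$ responses,
with $\nu$ residual degrees of freedom. Let $P_i$ be the $p$-value for
$\mu_i=0$ computed from the $t_\nu$ distribution. The tests are either all
right-sided or all two-sided.

BH at level $\alpha$ rejects the $R$ smallest $p$-values, where $R$ is the
largest $r$ with $P_{(r)}\le\alpha r/m$, or zero if there is none. If $V$ of the
rejected hypotheses are true, then $\FDP=V/\max(R,1)$ and $\FDR=\E[\FDP]$.
Under the global null $\mu=0$, the statement $\FDR\le\alpha$ is the Simes
inequality. We study the following question.

\begin{center}
\emph{If all correlations are positive, does BH applied to $t$-tests satisfy
$\FDR\le\alpha$,\\ or at least $\FDR\le C\alpha$ with an absolute constant $C$?}
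\end{center}

Both answers are negative. Our examples are assembled from blocks of the
following form. Let $Z\in\R$, $W\in\R^\nu$, $z\in\R^d$ and
$G\in\R^{\nu\times d}$ have independent standard normal entries. Given points
$b_i\in\R^d$ and a small $\eps>0$, put
\begin{equation}\label{eq:block}
 Z_i=Z+\eps\,z\cdot b_i,\qquad W_i=W+\eps\,Gb_i.
\end{equation}
The covariances $1+\eps^2b_i\cdot b_j$ are positive. The behavior of BH is
governed by the arrangement of the points $b_i$.

Let $F_\nu(\alpha)$ be the supremum of the FDR over all $m$, all mean vectors
with nonnegative entries, and all positive definite correlation matrices with
strictly positive entries. Let $F^0_\nu(\alpha)$ be the same supremum with
$\mu=0$. Each theorem below holds for right-sided and for two-sided tests.
Throughout, $c$ and $C$ denote positive absolute constants whose values may
change between occurrences.

\begin{theorem}[No universal multiplicative bound]\label{thm:main}
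For every $\nu\ge1$ and every $0<\alpha\le e^{-C\nu}$,
$$
 F_\nu(\alpha)\ge c\sqrt\nu\,\alpha .
$$
Consequently, $\sup_\nu F_\nu(\alpha)\ge c\,\alpha\sqrt{\log(1/\alpha)}$ for all
$\alpha\in(0,1)$.
\end{theorem}

On the same data, BH applied to the right-sided $z$-tests has
$\FDR\le\alpha$. The inflation is caused entirely by estimating the variances.

\begin{theorem}[The Simes inequality fails at every sample size]\label{thm:null}
For every $\nu\ge1$ there is a $\delta_\nu>0$ with the following properties.
\begin{enumerate}
\item[(a)] For every sufficiently small $\alpha$, some positive definite
$3\times3$ correlation matrix with positive entries gives
$\FDR\ge(1+\delta_\nu)\alpha$ under the global null.
\item[(b)] For every $\alpha\in(0,1)$,
$F^0_\nu(\alpha)\ge1-(1-\alpha)^{1+\delta_\nu}>\alpha$.
\end{enumerate}
For $\nu=1$, the exponent in \textup{(b)} can be taken to be
$\sqrt5+2\sqrt2-4=1.064\ldots$. In particular, $F^0_1(0.05)>0.053$.
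\end{theorem}

The damage cannot be made arbitrarily large just by adding tests.

\begin{theorem}[A bound independent of the number of tests]\label{thm:upper}
Put $u=\min(1,C\nu\alpha)$. For every $m$, every mean vector and every
correlation matrix,
$$
 \FDR\le u\{1+\log(1/u)\}.
$$
Under the global null, $\FDR\le u$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sheets}
and~\ref{sec:completion}, Theorem~\ref{thm:null} in Sections~\ref{sec:three}
and~\ref{sec:explicit}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.

\paragraph{AI usage.}
The arguments and the text were produced by an AI model. No proof relies on
simulation or on a computer calculation.

\section{Relation to earlier work on dependent tests}

For two-sided $z$-tests, \citet{Dobriban} constructed a factor model with
$\FDR>0.0104$ at level $0.01$. That paper asked whether the inflation is
universally bounded, and whether failure requires many tests. \citet{Lei}
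obtained lower bounds of order $\alpha\sqrt{\log(1/\alpha)}$ for one- and
two-sided $z$-tests with general correlations. Theorem~\ref{thm:main} reaches
this order for one-sided tests with positive correlations, where $z$-tests have
no inflation at all. It does not conflict with the Studentized cases in
\citet{BY}, which use a single variance estimate shared by all tests.

The Simes inequality can fail for one-sided $z$-tests with negative correlation
\citep{HR,SC}. For two-sided $z$-tests, \citet{Zhang} proved that for each $m$
it holds at all sufficiently small levels, simultaneously for all correlation
matrices. Theorem~\ref{thm:null}(a) shows that this statement becomes false for
$t$-tests, already for $m=3$ and however large the sample is. The two-sided
$z$-test problem at general $m$ and $\alpha$ is not settled here.

\citet{Wei} bounded the FDR of $z$-tests by $O(\alpha\log(1/\alpha))$, uniformly
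over correlations, by combining a Gaussian maximal inequality with the linking
argument of \citet{Su}. That maximal inequality uses the convexity of
$-\log P_i$ as a function of the data, which fails for $t$-tests. In
Theorem~\ref{thm:upper} we replace it by the Hardy--Littlewood inequality on the
sphere, and then apply Su's argument.

As in \citet{Dobriban}, our lower bounds condition on latent variables, bracket
the BH threshold by two inequalities, and apply Fatou's lemma. The new
ingredient is the geometry of the denominators. A very small $t$-test $p$-value
is essentially the volume of a ball of radius $|W_i|$, rescaled according to
the numerator. In \eqref{eq:block}, the $W_i$ form a linear image of the points
$b_i$, placed almost uniformly relative to the origin. BH therefore looks for
the largest ball about a random center in which the points are dense enough.

In this picture, a signal of size $\sqrt\nu$ roughly doubles the radius of the
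ball, and so carries about $2^\nu$ times the weight of a null. This lets a
moderate proportion of signals select the BH threshold across order $\nu$
spatial scales. The same nulls contribute to the FDR at each scale.

\section{Lemmas for a block at a small level}\label{sec:lemmas}

It suffices to construct covariance matrices with nonnegative entries, possibly
singular. Rescaling a response does not change its $t$-statistic. Moreover, the
FDR is continuous in $\Sigma$: couple the data through $\Sigma^{1/2}$, and note
that almost surely no $p$-value equals a critical value. We may therefore
replace a correlation matrix $\Sigma$ at the end by
$(1-2h)\Sigma+hI_m+h\1\1^{\mathsf T}$ with $h>0$ small.

Let $\omega$ be the volume of the unit ball of $\R^\nu$. By dominated
convergence,
\begin{equation}\label{eq:tail}
 p(\delta):=\Pp(|W|\le\delta Z)\sim c_\nu\delta^\nu\quad(\delta\downarrow0),
 \qquad c_\nu=(2\pi)^{-\nu/2}\,\omega\,\E Z_+^\nu .
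\end{equation}
When $Z_i+\mu_i>0$, we have $P_i=s\,p\bigl(|W_i|/(Z_i+\mu_i)\bigr)$, where $s=1$
for right-sided and $s=2$ for two-sided tests.

A \emph{pattern} consists of numbers $\theta>0$ and $\mu_*\ge0$, and compactly
supported measures $\sigma_0,\sigma_1$ on $\R^d$ with total mass one. They
describe the positions of the nulls and of the signals. The \emph{block at
level $\beta$} is the model \eqref{eq:block} with $\eps$ defined by
\begin{equation}\label{eq:eps}
 s\,c_\nu\,\theta\,\eps^\nu=\beta .
\end{equation}
It has $M=M(\beta)$ tests. The nulls have $b_i$ in the support of $\sigma_0$.
The signals have $b_i$ in the support of $\sigma_1$, and mean $\mu_*$. We choose
the points so that the two measures giving mass $1/M$ to each null point, and
to each signal point, converge weakly to $\sigma_0$ and $\sigma_1$ as
$\beta\downarrow0$. If $\sigma_1=0$ and $\sigma_0$ is uniform on a finite set,
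we use exactly that set.

Let $\zeta\sim\chi_{\nu+1}$ be independent of $G$. For $y\in\R^\nu$ and $t>0$,
define
\begin{align*}
 H_0(t)&=\sigma_0\{b:|Gb-y|^\nu<t\,\theta\,\zeta^\nu\},\\
 H(t)&=H_0(t)+\sigma_1\{b:|Gb-y|^\nu<t\,\theta\,(\zeta+\mu_*)^\nu\}.
\end{align*}
These are the limiting versions of
$$
 \hH_0(t)=\frac1M\#\{i:\mu_i=0,\ P_i\le\beta t\},\qquad
 \hH(t)=\frac1M\#\{i:P_i\le\beta t\}.
$$
For a measurable function $f(G,\zeta,y)\ge0$, write
$$
 \langle f\rangle
 =\E\left[\frac1{\omega\theta\zeta^\nu}\int_{\R^\nu}f(G,\zeta,y)\,dy\right].
$$

We will need a lower bound for the FDP that tolerates the presence of other
blocks. Put
$$
 \tau_1=\max\{t\ge0:\hH(t)\ge t\},\qquad
 \tau_2=\max\{t\ge0:\hH(t)\ge t/2\},
$$
and let $\Psi=\inf_{\tau_1\le t\le\tau_2}\hH_0(t)/t$, with $\Psi=0$ if
$\tau_1=0$. BH at level $\beta$ makes a rejection in the block exactly when
$\tau_1>0$. The next two lemmas are proved in the appendix.

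\begin{lemma}[The small-level limit]\label{lem:limit}
Fix a pattern.
\begin{enumerate}
\item[(a)] If $\sigma_1=0$, then
$$
 \liminf_{\beta\downarrow0}\frac{\Pp(\tau_1>0)}\beta\ge
 \mathcal I:=\bigl\langle\1\{H(t)>t\text{ for some }t>0\}\bigr\rangle .
$$
\item[(b)] Let $f\ge0$ be measurable. Suppose that at every $(G,\zeta,y)$ with
$f>0$ there are numbers $0<t_-\le t_+$ such that
\begin{equation}\label{eq:bracket}
 H(t_-)>t_-,\qquad H(t)\le t/3\ \ (t\ge t_+),\qquad
 H_0(t)\ge ft\ \ (t_-\le t\le t_+).
\end{equation}
Then $\liminf_{\beta\downarrow0}\E\Psi/\beta\ge\langle f\rangle/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Inflation at small levels passes to every level]\label{lem:levels}
For every pattern with $\sigma_1=0$ and every $\alpha\in(0,1)$,
$F^0_\nu(\alpha)\ge1-(1-\alpha)^{\mathcal I}$.
\end{lemma}

\section{Signals that select the threshold at many scales}\label{sec:sheets}

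We now construct a pattern with $\langle f\rangle\ge c\sqrt\nu$. A single null
test has $\FDR=\alpha$, so in proving Theorem~\ref{thm:main} we may assume that
$\nu$ exceeds any prescribed absolute constant.

\paragraph{The pattern.}
Take $d=\nu$, $\mu_*=\sqrt\nu$, $L=\lfloor\nu/2\rfloor$ and $d_k=2^{-k}$. Define
two periodic measures on the line by
$$
 \xi_0=\sum_{j\in\mathbb Z}\delta_j,\qquad
 \xi_1=\sum_{j\in\mathbb Z}\sum_{k=1}^Ld_k\,\delta_{j+d_k}.
$$
Their combined mass per period is $w=2-2^{-L}$. For a large integer $N$, let
$\sigma_i$ be the restriction of
$(wN^\nu)^{-1}\,\mathrm{Leb}^{\nu-1}\otimes\xi_i$ to the cube $[0,N)^\nu$.
Thus the nulls lie on parallel hyperplanes, and hyperplanes of signals approach
each of them geometrically. Put $\theta=N^\nu\theta_0$, where $\theta_0$ is
chosen below, and define
\begin{equation}\label{eq:eta}
 \kappa=1+\frac{\sqrt\nu}\zeta,\qquad
 \Lambda=\frac{w\,|\det G|}{\omega\theta_0\zeta^\nu},\qquad
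 \eta=\frac{\kappa^\nu}\Lambda
     =\frac{\omega\theta_0(\zeta+\sqrt\nu)^\nu}{w\,|\det G|}.
\end{equation}
The substitution $y=Gx$ gives
\begin{equation}\label{eq:average}
 \langle f\rangle=\E\left[\frac{\Lambda}{wN^\nu}\int f(G,\zeta,Gx)\,dx\right].
\end{equation}

\paragraph{Reduction to one dimension.}
The set of $b$ in the definition of $H_0(t)$ is an ellipsoid centered at $x$, of
volume $twN^\nu/\Lambda$. Write its half-width in the last coordinate as
$u\sqrt\nu$. Given $(G,\zeta)$, the number $u$ is a positive multiple of
$t^{1/\nu}$. The corresponding set for the signals is this ellipsoid dilated by
$\kappa$.

The last coordinate of a uniform point of the first ellipsoid has density
$u^{-1}\psi((\,\cdot-x_\nu)/u)$, where $\psi(v)$ is the probability density
proportional to $(1-v^2/\nu)_+^{(\nu-1)/2}$. Write
$$
 \A_u\xi=\frac1u\int\psi\left(\frac{v-x_\nu}u\right)\xi(dv).
$$
Then
\begin{equation}\label{eq:oneD}
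 \frac{H_0(t)}t\le\frac{\A_u\xi_0}\Lambda,\qquad
 \frac{H(t)}t\le\frac{\A_u\xi_0}\Lambda+\eta\,\A_{\kappa u}\xi_1,
\end{equation}
with equality whenever the dilated ellipsoid lies inside the cube. The shape of
the ellipsoid does not enter these expressions.

As $\nu\to\infty$, $\psi$ converges locally uniformly to the standard normal
density $\phi$, and for large $\nu$ we have $\psi(v)\le e^{-v^2/4}$. Hence, if
$\xi([x_\nu-r,x_\nu+r])\le Br$ for all $r\ge u$, then
\begin{equation}\label{eq:growth}
 \A_u\xi\le B\sum_{j\ge1}j\,e^{-(j-1)^2/4}\le5B.
\end{equation}

\paragraph{An event of probability at least $c/\sqrt\nu$.}
Let
$$
 \mathcal E=\left\{|\zeta-\sqrt\nu|\le1,\quad
 \frac1{1200}\le\eta\le\frac1{600}\right\}.
$$
The variable $|\det G|$ is distributed as a product of independent
$\chi_1,\ldots,\chi_\nu$ variables. Its logarithm therefore has mean
$\ell\ge\frac\nu2\log\nu-C\nu$ and variance at most $C\log\nu$. Choose
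$$
 \theta_0=\frac{w\,e^{\ell}}{600\,\omega\,(2\sqrt\nu)^\nu}.
$$
Since $\omega\le(C/\sqrt\nu)^\nu$,
\begin{equation}\label{eq:theta}
 \theta_0\ge(c\sqrt\nu)^\nu .
\end{equation}
With this choice,
$$
 \log(600\eta)=Y-(\log|\det G|-\ell),\qquad
 Y=\nu\log\frac{\zeta+\sqrt\nu}{2\sqrt\nu}.
$$
On the interval $|\zeta-\sqrt\nu|\le1$, the density of $\zeta$ is at least $c$,
by Stirling's formula, and $dY/d\zeta\in[\sqrt\nu/3,\sqrt\nu]$. The image of
this interval thus contains $[-\sqrt\nu/3,\sqrt\nu/3]$, and $Y$ has density at
least $c/\sqrt\nu$ there. By Chebyshev's inequality,
$\bigl|\log|\det G|-\ell\bigr|\le\sqrt\nu/4$ with probability at least $1/2$.
Conditioning on $G$, we obtain
\begin{equation}\label{eq:event}
 \Pp(\mathcal E)\ge c/\sqrt\nu .
\end{equation}
On $\mathcal E$ we have $3/2\le\kappa\le3$ and
$\Lambda=\kappa^\nu/\eta\ge600\,(3/2)^\nu\ge600\cdot2^L$.

\paragraph{Bracketing the threshold.}
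Put $\gamma=10^{-4}$. Suppose that $\mathcal E$ holds, that the ellipsoid about
$x$ with $u=3$ lies inside the cube, and that
\begin{equation}\label{eq:slab}
 x_\nu\in[d_k,(1+\gamma)d_k]\pmod 1
 \qquad\text{for some }1\le k\le L .
\end{equation}
By periodicity, we may drop the integer part of $x_\nu$ when computing
$\A_u\xi_i$. Let $t_-$ correspond to $u=\gamma d_k/\kappa$, and $t_+$ to
$u=d_k$. Equality holds in \eqref{eq:oneD} for all $t\le t_+$. We check the
three conditions in \eqref{eq:bracket}.

First, at $t_-$, the single atom of $\xi_1$ at $d_k$ gives
$$
 \frac{H(t_-)}{t_-}\ge\eta\,\frac{d_k\,\psi(1)}{\gamma d_k}
 \ge\frac{10^4\,\psi(1)}{1200}>1,
$$
because $\psi(1)>1/5$ for large $\nu$.

Second, $\xi_1([-r,r])\le6r$ for every $r>0$. Indeed, this mass is at most $2r$
when $r<1/2$, and at most $2r+2$ in general. Since $x_\nu\le2d_k$, it follows
that for $r\ge d_k$,
$$
 \xi_1([x_\nu-r,x_\nu+r])\le18r,\qquad
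 \xi_0([x_\nu-r,x_\nu+r])\le2r+1\le2^{L+1}r.
$$
By \eqref{eq:oneD} and \eqref{eq:growth}, for all $t\ge t_+$,
$$
 \frac{H(t)}t\le\frac{10\cdot2^L}\Lambda+90\eta
 \le\frac1{60}+\frac3{20}<\frac13 .
$$

Third, for $t_-\le t\le t_+$ we have $\gamma d_k/3\le u\le d_k$. The atom of
$\xi_0$ at zero gives
$$
 \frac{H_0(t)}t\ge\frac{\psi(x_\nu/u)}{\Lambda u}
 \ge\frac{\psi(6/\gamma)}{\Lambda d_k}\ge\frac{c_0}{\Lambda d_k},
 \qquad c_0=\tfrac12\phi(6/\gamma),
$$
again for large $\nu$.

We may therefore take $f=c_0/(\Lambda d_k)$ at these points, and $f=0$
elsewhere. The sets in \eqref{eq:slab} are disjoint, and the $k$th occupies a
fraction $\gamma d_k$ of the cube. Thus all $L$ scales contribute equally to
\eqref{eq:average}. For fixed $G$, the condition on the ellipsoid excludes a
boundary layer whose width does not depend on $N$. Fatou's lemma gives
$$
 \liminf_{N\to\infty}\langle f\rangle
 \ge\frac{\gamma c_0L}{w}\,\Pp(\mathcal E).
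$$
By \eqref{eq:event}, we can fix $N$ so that
\begin{equation}\label{eq:gain}
 \langle f\rangle\ge c\sqrt\nu .
\end{equation}

\section{Independent blocks and completion of the proof}\label{sec:completion}

Lemma~\ref{lem:limit} concerns levels tending to zero. To work at a given level
$\alpha$, take $K$ independent copies of the block at level $\beta=\alpha/K$,
apply BH at level $\alpha$ to all $KM$ tests, and let $K\to\infty$.

Use a superscript $j$ for quantities in block $j$. The critical values are
$\beta r/M$, so
$$
 \tau:=\frac RM=\max\Bigl\{t\ge0:\sum_j\hH^j(t)\ge t\Bigr\},
 \qquad
 \FDP=\sum_j\frac{\hH^j_0(\tau)}\tau\quad\text{if }\tau>0 .
$$
Let $Q_j$ be the event that $\sum_{i\ne j}\hH^i(t)\le t/2$ for all $t>0$. It is
independent of block $j$. On $Q_j$ we have $\tau_1^j\le\tau\le\tau_2^j$, so block
$j$ contributes at least $\Psi^j$ to the FDP. Hence
\begin{equation}\label{eq:sum}
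 \FDR\ge K\,\Pp(Q_1)\,\E\Psi=\alpha\,\Pp(Q_1)\,\frac{\E\Psi}\beta .
\end{equation}

To bound $\Pp(Q_1)$, we claim that for large $K$ the smallest $p$-value in one
block satisfies
\begin{equation}\label{eq:min}
 \Pp\bigl(\min_iP_i\le t\bigr)\le C_1^\nu\,t\qquad(t\ge\beta),
\end{equation}
where $C_1$ is absolute. The number $p(\delta)$ is the normalized area of a
spherical cap of angle $\arctan\delta$. Projecting the cap onto its base shows
that $p(\delta)\ge c^\nu\delta^\nu$ for $\delta\le1$. In particular,
$c_\nu\ge c^\nu$, and \eqref{eq:min} is trivial for $t\ge p(1)$. For smaller
$t$, put $\delta=p^{-1}(t)\le Ct^{1/\nu}$. By \eqref{eq:eps} and
\eqref{eq:theta}, every point of the pattern satisfies
$$
 \eps|b|\le D:=\eps N\sqrt\nu\le C\beta^{1/\nu}\le Ct^{1/\nu},
$$
and $D\le1$ for large $K$. If $P_i\le t$, then $|W_i|\le\delta|Z_i+\mu_i|$.
Therefore $\min_iP_i\le t$ implies
$$
 |W|\le D\|G\|+\delta\bigl(|Z|+D|z|+\sqrt\nu\bigr)\le Ct^{1/\nu}\,\Xi,
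 \qquad \Xi=\|G\|+|Z|+|z|+\sqrt\nu .
$$
Here $\|G\|$ is the operator norm. We have $\E\Xi\le C\sqrt\nu$, and Gaussian
concentration gives $\E\Xi^\nu\le(C\sqrt\nu)^\nu$. The vector $W$ is independent
of $\Xi$ and has density at most one. The last event thus has probability at
most $\omega\,C^\nu t\,\E\Xi^\nu$, which proves \eqref{eq:min}.

If $Q_1$ fails at $t$, then the number $k$ of other blocks containing a
$p$-value at most $\beta t$ exceeds $t/2$. So, for some $k\ge1$, there are $k$
blocks whose smallest $p$-values are at most $2k\beta$. By independence,
$$
 \Pp(Q_1^c)\le\sum_{k\ge1}\binom Kk\left(\frac{2kC_1^\nu\alpha}K\right)^k
 \le\sum_{k\ge1}(2eC_1^\nu\alpha)^k\le\frac12,
$$
provided that $\alpha\le e^{-C\nu}$ with $C$ large enough. Combining
\eqref{eq:sum}, Lemma~\ref{lem:limit}(b) and \eqref{eq:gain} gives
$F_\nu(\alpha)\ge c\sqrt\nu\,\alpha$. For the second assertion, take
$\nu=\lfloor C^{-1}\log(1/\alpha)\rfloor$ if this is positive, and otherwise use
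$F_\nu(\alpha)\ge\alpha$. The proof of Theorem~\ref{thm:main} is complete.

\section{Three tests suffice under the global null}\label{sec:three}

Now let $\nu\ge1$ be arbitrary. Take $d=1$ and $\sigma_1=0$, and let $\sigma_0$
be uniform on $\{0,1,\lambda\}$, where $0<\lambda<1$. We show that
$\mathcal I>1$ if first $\lambda$ and then $\theta$ are chosen small enough.
Parts (a) and (b) of Theorem~\ref{thm:null} then follow from
Lemmas~\ref{lem:limit}(a) and~\ref{lem:levels}, with any
$\delta_\nu\in(0,\mathcal I-1)$.

Here $G$ is a standard normal vector in $\R^\nu$; write $\phi_\nu$ for its
density. Put $a=(\theta/3)^{1/\nu}\zeta$ and
$$
 u_1=-\frac ya,\qquad u_2=\frac{G-y}a,\qquad
 u_3=(1-\lambda)u_1+\lambda u_2,\qquad q_i=|u_i|^\nu .
$$
The event defining $\mathcal I$ is that $q_{(k)}<k$ for some $k\le3$. Write its
indicator as
$$
 \sum_{i=1}^3\1\{q_i<1\}+J(u_1,u_2).
$$
Each of the first three terms contributes $1/3$ to $\mathcal I$. The function
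$J$ is bounded and vanishes unless at least two of the $q_i$ are below $3$, so
it has compact support. Changing variables from $(y,G)$ to $(u_1,u_2)$ gives
$$
 \mathcal I-1=\frac\theta{9\omega}\,
 \E\left[\zeta^\nu\iint J(u_1,u_2)\,\phi_\nu\bigl(a(u_2-u_1)\bigr)\,du_1\,du_2\right].
$$
By dominated convergence as $\theta\downarrow0$, it is enough to prove that
$$
 \Delta(\lambda):=\omega^{-2}\iint J\,du_1\,du_2>0 .
$$

Say that $q_i$ is in bin $k$ if $k-1\le q_i<k$. Write
$J=\sum_{i<j}J_{ij}+J_{123}$, where
$$
 J_{ij}=\1\{q_i,q_j\text{ in bin }2\}-\1\{q_i,q_j\text{ in bin }1\}.
$$
The bins correspond to sets of equal volume in $\R^\nu$, and $(u_i,u_j)$ is an
invertible linear function of $(u_1,u_2)$. Hence each $J_{ij}$ integrates to
zero. The remainder $J_{123}$ vanishes if some $q_i\ge3$. Otherwise it depends
on the unordered triple of bins as follows.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
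\toprule
Bins & $111$ & $122$ & $222$ & $233$ & $333$ & all others\\
\midrule
$J_{123}$ & $1$ & $-1$ & $-2$ & $1$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
By convexity, $q_3\le\max(q_1,q_2)$. The table therefore gives
$J_{123}=-J_{12}-\1_{A_1}+\1_{A_2}+\1_{A_3}+\1_{A_4}$, where
\begin{align*}
 A_1&=\{q_1<2,\ q_2<2,\ q_3\ge1\},&
 A_2&=\{q_1,q_2\in[2,3),\ q_3\ge1\},\\
 A_3&=\{q_1\in[2,3),\ q_2\in[1,2),\ q_3\ge2\},&
 A_4&=\{q_1\in[1,2),\ q_2\in[2,3),\ q_3\ge2\}.
\end{align*}

Let $\rho$ be the cosine of the angle between $u_1$ and $u_2$. The measure
$\omega^{-2}du_1\,du_2$, which we denote by $|\cdot|$, induces $dq_1\,dq_2$ times
a probability law for $\rho$. This law is symmetric and has $1$ in its support.
For $q_1,q_2\le3$ we have $q_3=q_1+O(\lambda)$. If also $q_1\ge1/2$, then
$$
 q_3=q_1+\lambda\nu q_1\bigl\{(q_2/q_1)^{1/\nu}\rho-1\bigr\}+O(\lambda^2).
$$
The implied constants depend only on $\nu$. Thus, for $j\in\{1,2\}$ and fixed
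$(q_2,\rho)$, the condition $q_3\ge j$ agrees with
$$
 q_1\ge j+\lambda\nu j\bigl\{1-(q_2/j)^{1/\nu}\rho\bigr\}
$$
outside a set of $q_1$ of length $O(\lambda^2)$. On $A_3$ the expression in
braces is nonnegative, because $q_2<2$. Using $\E\rho=0$, we obtain, up to errors
$O(\lambda^2)$,
$$
 |A_1|=2-2\lambda\nu,\qquad |A_2|=1,\qquad |A_3|=1-2\lambda\nu .
$$
These three contributions cancel. What remains is $|A_4|$:
$$
 \Delta(\lambda)
 =2\lambda\nu\int_2^3\E\bigl[(q/2)^{1/\nu}\rho-1\bigr]_+\,dq+O(\lambda^2).
$$
The integral is strictly positive, so $\Delta(\lambda)>0$ for small $\lambda$,
as required.

For right-sided tests, three is the smallest possible number. With two null
tests,
$$
 \FDR=\alpha-\Pp(P_1,P_2\le\alpha/2)+\Pp(\alpha/2<P_1,P_2\le\alpha).
$$
If the correlation lies in $[0,1)$, polar coordinates show that the joint
density of the directions of $(Z_1,W_1)$ and $(Z_2,W_2)$ is a nondecreasing
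function of their inner product. The two events place both directions in a cap,
or in a band of the same area. Among sets of a given area, such a probability
is largest for a cap \citep{BT}. Hence $\FDR\le\alpha$.

\section{An explicit lower bound for one degree of freedom}\label{sec:explicit}

Let $\nu=d=1$ and $\sigma_1=0$. The substitution $y=Gx$ gives
$$
 \mathcal I=\E\bigl[\Lambda\,|\{x:\mathcal M\sigma_0(x)>\Lambda\}|\bigr],
 \qquad \Lambda=\frac{|G|}{2\theta\zeta},\qquad
 \mathcal M\sigma_0(x)=\sup_{r>0}\frac{\sigma_0((x-r,x+r))}{2r}.
$$
Equally spaced atoms make the quantity inside the expectation approach $3/2$ at
one value of $\Lambda$ \citep[see][]{DGS}. However, they make it small when
$\Lambda$ is somewhat below their density. We remove this loss by raising the
density gradually over widely separated scales. A related realization of
martingales by centered averages appears in \citet{Madrid}.

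Fix $h\in(0,1)$ and integers $L,N$. Starting from $E_0=[0,1]$, obtain $E_j$ by
dividing each component of $E_{j-1}$ into $N$ equal cells and deleting the last
fraction $h$ of each cell. Finally, divide each component of $E_L$ into $N$
equal cells, and let $\sigma_0$ be uniform on their midpoints. Each cell into
which $E_j$ is divided has average density $r_j=1/|E_j|=(1-h)^{-j}$. We let
$N\to\infty$ with the other parameters fixed.

Suppose that $r_{j-1}\le\Lambda<r_j$ for some $1\le j\le L$. Averaging over an
interval of radius $\sqrt N$ cell lengths shows that
$\mathcal M\sigma_0>\Lambda$ on all but a vanishing fraction of $E_j$. Thus
$$
 \liminf_{N\to\infty}\Lambda\,|\{\mathcal M\sigma_0>\Lambda\}|
 \ge\Lambda/r_j\ge1-h .
$$

Suppose instead that $\Lambda=Dr_L$ with $D>1$, and measure distance in units of
the spacing of the atoms. We have $\mathcal M\sigma_0>\Lambda$ at points closer
than $1/(2D)$ to one atom, and at points closer than $1/D$ to two atoms. These
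points fill a fraction $1/D+\min(1-1/D,\,2/D-1)_+$ of each gap between neighboring
atoms in a component of $E_L$. Thus
$$
 \liminf_{N\to\infty}\Lambda\,|\{\mathcal M\sigma_0>\Lambda\}|
 \ge1+\min(D-1,\,2-D)_+ .
$$

Take $\theta=1/(4r_L)$, so that $\Lambda/r_L=2S$ with $S=|G|/\zeta$. Apply
Fatou's lemma. Then let $L\to\infty$, which makes $\Pp(\Lambda<1)$ vanish, and
finally let $h\downarrow0$. This gives
$\sup\mathcal I\ge1+\E\min(2S-1,\,2-2S)_+$. Since $\zeta\sim\chi_2$, we have
$\Pp(S\le v)=v/\sqrt{1+v^2}$, and so $e(v):=\E(S-v)_+=\sqrt{1+v^2}-v$. Therefore
$$
 \E\min(2S-1,\,2-2S)_+
 =2\bigl\{e(\tfrac12)-2e(\tfrac34)+e(1)\bigr\}=\sqrt5+2\sqrt2-5 .
$$
Lemma~\ref{lem:levels} now completes the proof of Theorem~\ref{thm:null}.

\section{An upper bound for arbitrary correlations}\label{sec:upper}

Let $|\cdot|$ now denote normalized area on the unit sphere of $\R^{\nu+1}$. For
a probability measure $\sigma$ on the sphere, let $\mathcal M\sigma(e)$ be the
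supremum of $\sigma(B)/|B|$ over caps $B$ centered at $e$. The maximal inequality
of \citet{Knopf}, whose proof was corrected by \citet{Li}, gives
\begin{equation}\label{eq:HL}
 |\{e:\mathcal M\sigma(e)\ge v\}|\le C\nu/v\qquad(v>0).
\end{equation}
It is stated there for integrable functions. The version for measures follows
by mollification and Fatou's lemma.

Suppose that there are $m_0\ge1$ true nulls, and let $\widehat F_0$ be the
empirical distribution function of their $p$-values. For a true null, let $U_i$
be the direction of $(Z_i,W_i)$. The right-sided $p$-value is the area of the
smallest cap about the first coordinate vector that contains $U_i$. Let $\sigma$
be the empirical measure of the $U_i$. For two-sided tests, use the empirical
measure of the $2m_0$ points $\pm U_i$. In both cases,
$\sup_t\widehat F_0(t)/t$ is at most the value of $\mathcal M\sigma$ at the first
coordinate vector.

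The joint law of the $U_i$ is invariant under a common rotation, whatever
$\Sigma$ is. We may therefore replace the first coordinate vector by an
independent uniform point of the sphere. Applying \eqref{eq:HL} conditionally on
the $U_i$ gives
$$
 \Pp\Bigl(\sup_{t>0}\widehat F_0(t)/t\ge v\Bigr)\le C\nu/v .
$$

We finish as in \citet{Su}. If $\FDP\ge x>0$, then at $t=\alpha R/m$ we have
$\widehat F_0(t)\ge xR/m\ge xt/\alpha$. Hence
$\Pp(\FDP\ge x)\le\min(1,u/x)$. Integrating over $x\in(0,1)$ gives the first
bound in Theorem~\ref{thm:upper}. Taking $x=1$ gives the second.

\section{Discussion}

Positive correlation of Gaussian measurements does not imply positive
regression dependence of their $t$-test $p$-values, at any sample size. A
finite-sample guarantee for BH at its nominal level needs a further assumption
on the covariance, or a different way of estimating the variances.

Our examples are worst cases. They have correlations close to one within each
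block, and except in Theorem~\ref{thm:null}(a) they use very many tests. The
constants in Theorem~\ref{thm:main} were not optimized, and the values of
$\delta_\nu$ supplied by three tests are very small. We have not shown a large
violation at a conventional level.

Two questions remain. Theorem~\ref{thm:main} lets the sample size grow as the
level decreases. For fixed $\nu$, we do not know whether $F_\nu(\alpha)/\alpha$
stays bounded as $\alpha\downarrow0$, that is, whether the logarithm in
Theorem~\ref{thm:upper} can be removed at the cost of a constant depending on
$\nu$. Our three-test example also has a negative partial correlation. It would
be useful to know whether nonnegative partial correlations restore FDR control
for one-sided $t$-tests.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:limit}}

\begin{proof}
Fix $G$, $z$, $y$ and $Z=\zeta>0$, and set $W=-\eps y$. By \eqref{eq:tail} and
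\eqref{eq:eps}, as $\beta\downarrow0$,
$$
 \frac{P_i}\beta=\frac{|Gb_i-y|^\nu}{\theta(\zeta+\mu_i)^\nu}+o(1),
$$
uniformly in $i$. The empirical measures of the normalized $p$-values therefore
converge weakly. It follows that for every $h>0$ and all sufficiently small
$\beta$,
\begin{equation}\label{eq:levy}
 H(t-h)-h\le\hH(t)\le H(t+h)+h\qquad\text{for all }t>h,
\end{equation}
and likewise for $H_0$ and $\hH_0$. Both $H$ and $H_0$ are left-continuous. In
particular, $H(t)>t$ implies that eventually $\hH(t)>t$, and hence
$\tau_1\ge t$.

Suppose that \eqref{eq:bracket} holds. Its first condition gives
$\tau_1\ge t_-$ eventually. Its second condition and \eqref{eq:levy}, with
$h<t_+/8$, give $\hH(t)<t/2$ for all $t\ge t_+$, so that $\tau_2\le t_+$
eventually. Its third condition, \eqref{eq:levy} and left-continuity at $t_-$
then give $\liminf\Psi\ge f$.

It remains to integrate. Let $\Phi_\beta\ge0$ be a function of the block such
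that $\liminf\Phi_\beta\ge g(G,\zeta,y)$ under the substitution above, for every
$z$. Integrating over $W=-\eps y$ yields
$$
 \E[\Phi_\beta;Z>0]
 =\eps^\nu\,\E\left[\1\{Z>0\}\int\Phi_\beta\,\phi_\nu(\eps y)\,dy\right].
$$
Weighting the law of $Z$ by $Z_+^\nu/\E Z_+^\nu$ produces the $\chi_{\nu+1}$ law.
Thus Fatou's lemma, \eqref{eq:tail} and \eqref{eq:eps} give
$$
 \liminf_{\beta\downarrow0}\frac{\E[\Phi_\beta;Z>0]}\beta
 \ge\frac{(2\pi)^{-\nu/2}\,\E Z_+^\nu}{s\,c_\nu\theta}\,
 \E\left[\zeta^{-\nu}\int g\,dy\right]
 =\frac{\langle g\rangle}s .
$$
Taking $\Phi_\beta=\Psi$ proves (b). Taking $\Phi_\beta=\1\{\tau_1>0\}$ proves
(a) for $s=1$. For $s=2$ and $\sigma_1=0$, negating all the data leaves the
$p$-values unchanged. The event $Z<0$ therefore contributes as much as $Z>0$,
which restores the factor of two.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:levels}}

\begin{proof}
BH at level $\alpha$ makes a rejection exactly when the empirical distribution
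function of the $p$-values satisfies $\widehat F(t)\ge t/\alpha$ for some $t>0$.
Put $a(\alpha)=1-F^0_\nu(\alpha)$. We claim that if $0<\gamma<\alpha$, the ratio
$w=\gamma/\alpha$ is rational, and $0<\alpha'<(\alpha-\gamma)/(1-\gamma)$, then
\begin{equation}\label{eq:recursion}
 a(\alpha)\le e^{-\mathcal I\gamma}\,a(\alpha').
\end{equation}

Start with any global-null model with nonnegative correlations. Adjoin $K$
blocks at level $\gamma/K$, independent of it and of each other. Duplicate the
tests evenly, so that the original model makes up a fraction $1-w$ of all tests
and each block makes up a fraction $w/K$.

If some block makes a rejection on its own at level $\gamma/K$, then
$\widehat F(t)\ge(w/K)(Kt/\gamma)=t/\alpha$ for some $t>0$. The combined
procedure then makes a rejection.

Next, at each of the finitely many level-$\alpha'$ critical values $t$ of the
original model, the average of the blocks' empirical distribution functions has
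mean $t$ and variance at most $1/K$. The condition on $\alpha'$ says precisely
that $(1-w)/\alpha'+w>1/\alpha$. So, outside an event whose probability tends to
zero as $K\to\infty$, a rejection by the original model at level $\alpha'$ also
forces a rejection by the combined procedure.

By Lemma~\ref{lem:limit}(a), the probability that no block makes a rejection on
its own has upper limit at most $e^{-\mathcal I\gamma}$. Independence, followed
by an infimum over the original model, proves \eqref{eq:recursion}.

Finally, let $b(x)=a(1-e^{-x})$ and fix $0<h<1/2$. For $0<\gamma\le h$ we have
$-\log(1-\gamma)<(1+h)\gamma$. Thus, whenever $x>2h$, we can choose
$\gamma\in[h/2,h]$ in \eqref{eq:recursion} and obtain
$b(x)\le e^{-\mathcal I\gamma}\,b(x-(1+h)\gamma)$. Iterating until the argument
is at most $2h$, and using $b\le1$, gives
$$
 b(x)\le\exp\left\{-\mathcal I\,\frac{x-2h}{1+h}\right\}.
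$$
Letting $h\downarrow0$ yields $a(\alpha)\le(1-\alpha)^{\mathcal I}$.
\end{proof}

\end{document}
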